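\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tG}{\tilde G}
\newcommand{\tR}{\tilde R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Multisoliton solutions to the three dimensional gravitational Hartree equation: arbitrary masses and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
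\maketitle

\begin{abstract}
Every expansive motion of the Newtonian $m$ body problem, with arbitrary masses, is the asymptotic trajectory of an $m$ soliton solution of the three dimensional gravitational Hartree equation. Once the phases are fixed, this solution is unique in the energy space, with no assumption on the rate of convergence, if and only if the motion is hyperbolic.
\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

This paper deals with multisolitary waves of the gravitational Hartree equation
\begin{equation}\label{hartree}
iu_t+\Delta u-\phi_{|u|^2}u=0,\qquad \phi_f=-\frac1{4\pi|x|}\star f,\qquad (t,x)\in\R\times\R^3,
\end{equation}
which is the mean field model for self gravitating bosons. The equation defines a global continuous flow on $H^1$, see \cite{Caz}. This flow preserves the $L^2$ norm, the momentum and the Hamiltonian,
$$\mathcal P(u)=\im\int\bar u\nabla u,\qquad \mathcal H(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_{|u|^2}|u|^2.$$
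The ground state $Q$ is the unique positive radial $H^1$ solution of $\Delta Q-\phi_{Q^2}Q=Q$. It is a Schwartz function \cite{Lieb}. Given $m\geq2$ and $\lambda_1,\dots,\lambda_m>0$, we set
$$Q_j(y)=\lambda_j^{-2}Q(y/\lambda_j),\qquad \omega_j=\lambda_j^{-2},\qquad M_j=\|Q_j\|_{L^2}^2=\lambda_j^{-1}\|Q\|_{L^2}^2.$$
Each $e^{i\omega_jt}Q_j$ solves (\ref{hartree}). Far from its center it creates the field of a point mass, so that distant solitons should move like gravitating particles.

\begin{Definition}[Expansive motions]
A motion of the $m$ body problem is a solution, defined for large $t$, of
\begin{equation}\label{newton}
\dot\alpha_j=2\beta_j,\qquad \dot\beta_j=-\nabla\Phi_j(\alpha_j),\qquad \Phi_j(x)=-\sum_{k\ne j}\frac{M_k}{4\pi|x-\alpha_k|}.
\end{equation}
It is expansive if $r(t)=\min_{j\neq k}|\alpha_j(t)-\alpha_k(t)|\to+\infty$ as $t\to+\infty$. It is hyperbolic if $\liminf r(t)/t>0$.
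\end{Definition}

An expansive motion which is not hyperbolic contains parabolic clusters, inside which the distances grow like $t^{2/3}$.

Krieger, Martel and Rapha\"el \cite{KMR} constructed two soliton solutions of (\ref{hartree}) along hyperbolic motions, and along parabolic motions when $\lambda_1=\lambda_2$. Wu \cite{Wu1} extended this to $m$ solitons, and showed that the centers can be taken exactly on the Newtonian trajectory in the parabolic case as well. His theorem covers hyperbolic motions and motions of the form $a_jt+b_jt^{2/3}+o(t^{1/3+})$, provided that {\it the masses in each parabolic cluster are equal}. The restriction on the masses comes from the method. The remainder $\e$ is controlled by localized conservation laws, and localizing the mass between two different solitons costs $\|\e\|_{H^1}^2/r$, which is too large when $r\sim t^{2/3}$. Related constructions in dimension four are in \cite{GSW,SW}, and elliptic motions are followed on long finite intervals in \cite{Wu3}.

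The uniqueness of the hyperbolic solution is raised as an open problem in \cite[Comment 4]{KMR}. For the subcritical and critical (gKdV) equations, Martel \cite{Ma} proved that multisolitons are unique with no assumption on the rate of convergence. For Schr\"odinger equations, the results known to us assume a rate: $t^{-N}$ with $N$ large in C\^ote and Friederich \cite{CF}, and $t^{-2-}$ in $H^1$ for the $L^2$ critical equation in Cao, Su and Zhang \cite{CSZ}.

\subsection{Statement of the result}

Given a motion, we choose phases $\theta_j$, each determined up to a constant by
$$\dot\theta_j=\omega_j+|\beta_j|^2-\Phi_j(\alpha_j),$$
and we define
$$(G_j(t)v)(x)=e^{i\theta_j(t)+i\beta_j(t)\cdot(x-\alpha_j(t))}v(x-\alpha_j(t)),\qquad R(t)=\sum_{j=1}^mG_j(t)Q_j.$$

\begin{Thm}[Existence and uniqueness of multisolitons]\label{main}
Let $m\geq2$ and $\lambda_1,\dots,\lambda_m>0$ be arbitrary, and let $(\alpha,\beta)$ be any expansive motion.
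\begin{enumerate}
\item Existence. There is an $H^1$ solution $U$ of (\ref{hartree}) such that for large $t$,
\begin{equation}\label{rate}
\|U(t)-R(t)\|_{H^1}\leq C\,r(t)^{-3}.
\end{equation}
\item Hyperbolic case. If the motion is hyperbolic, then $U$ is the only $H^1$ solution $u$ of (\ref{hartree}) such that
\begin{equation}\label{conv}
\lim_{t\to+\infty}\|u(t)-R(t)\|_{H^1}=0.
\end{equation}
\item Other cases. If the motion is not hyperbolic, then a one parameter family of distinct solutions satisfies (\ref{conv}).
\end{enumerate}
\end{Thm}

\noindent{\it Comments on the result:}\smallskip

{\it 1. Masses and trajectories.} Part 1 removes the equal mass assumption of \cite{KMR,Wu1} and is new already for $m=2$. Nothing is required of the limit shapes of the clusters, or of the rate at which they are reached.\smallskip

{\it 2. The rate.} The error in (\ref{rate}) is $O(t^{-3})$ in the hyperbolic case and $O(t^{-2})$ otherwise. Its leading term is the tidal deformation of the solitons, which for $m=2$ has size exactly $r^{-3}$, see (\ref{tide}).\smallskip

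{\it 3. Two bodies.} For any two masses, the number of solutions satisfying (\ref{conv}) is one for a hyperbola, infinite for a parabola, and zero for an ellipse. The last case is elementary, see Remark \ref{ellipse}.\smallskip

{\it 4. Uniqueness.} Part 2 answers the question of \cite{KMR} for prescribed phases. Some condition on the phases is needed, since the $m$ constants in $\theta_j$ give distinct solutions. We do not treat solutions whose phases drift away from $\theta_j$, and we do not classify all the solutions in Part 3. Stability remains open.\medskip

The proof has three steps.
\begin{itemize}
\item {\it An approximate solution.} As in \cite{KMR}, we correct $R$ by inverting the linearized operators. Three corrections are enough, and the trajectory is not modified. The term $\Phi_j(\alpha_j)$ in the phase, and the fact that Newton's law needs no correction before the order $r^{-7}$, appear in \cite{Wu3}.
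\item {\it A conserved quantity without cut-off.} Close to one soliton, we conjugate the linearized flow to a unitary group by a Bogoliubov transformation, a classical tool for quadratic Hamiltonians (see \cite{NNS}). This transformation is the identity up to a localized operator, whatever the mass and the speed of the soliton. The $m$ transformations can therefore be superposed, and the loss $r^{-1}$ is replaced by the integrable loss $r^{-3}$. The remaining $8m$ directions obey a system of Fuchsian type, similar to those solved for the trajectories in \cite{KMR,Wu1,Wu2}.
\item {\it From convergence to decay.} An excitation of a soliton of given mass lowers its frequency. We use this sign to deduce $\int^\infty\|\e\|_{H^1}^2dt<\infty$ from the convergence of the phases. A cubic correction of the conserved quantity and a Kato smoothing estimate then give $\|\e\|_{L^2}=o(1/t)$, which implies uniqueness. No spectral assumption is made: internal modes and embedded eigenvalues are allowed.
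\end{itemize}

\section{Construction of the approximate solution}

\subsection{Notation and preliminary facts}

We write $\|\cdot\|$ for the $L^2$ norm and $(f,g)=\re\int f\bar g$. Operators are real linear unless otherwise stated. The time $t$ is always large, and $O(t^{-\infty})$ means $O(t^{-n})$ for all $n$. In identities between functions, remainders are measured in $L^2$ unless otherwise stated. We set $N(u)=\phi_{|u|^2}u$. By the inequalities of Hardy and Minkowski,
\begin{equation}\label{tri}
\|\phi_{fg}\|_{L^\infty}\lesssim\|f\|_{H^1}\|g\|,\qquad \|\phi_{fg}h\|\lesssim\|f\|\,\|g\|\,\|h\|_{H^1}.
\end{equation}
Thus $\phi_{fg}h$ is bounded in $L^2$ with any one factor in $H^1$ and the other two in $L^2$.

The following lemma is proved in Appendix A.

\begin{Lemma}[Asymptotics of expansive motions]\label{motion}
The bodies of an expansive motion split into clusters with the following properties. Distances between different clusters are comparable to $t$. If $q=(q_j)$ denotes the positions in a cluster relative to its center of mass, then
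$$t^{-2/3}q\to\xi^\infty,\qquad t^{1/3}\dot q\to\tfrac23\xi^\infty,\qquad\hbox{with }\xi_j^\infty\neq\xi_k^\infty\hbox{ for }j\ne k.$$
In particular $r\sim t^\sigma$, with $\sigma=1$ in the hyperbolic case and $\sigma=\frac23$ otherwise. The $\beta_j$ are bounded, and for $j\neq k$, $n\leq3$,
\begin{equation}\label{symb}
|\partial_t^n(\alpha_j-\alpha_k)|\lesssim t^{-n}|\alpha_j-\alpha_k|,\qquad t^2\Big(\nabla^2\frac1{|x|}\Big)(\alpha_j-\alpha_k)\ \hbox{ converges.}
\end{equation}
\end{Lemma}

When a single soliton is considered, we drop the index $j$ from $Q_j,\omega_j,M_j$ and from the objects below. Let
$$L_-=-\Delta+\omega+\phi_{Q^2},\qquad Bv=2Q\phi_{Q\re v},\qquad L=L_-+B,$$
and let $L_+$ be the restriction of $L$ to real functions. With $\Lambda=2+y\cdot\nabla$, one has $(\Lambda Q,Q)=M/2$ and
\begin{equation}\label{null}
L(iQ)=L(\nabla Q)=0,\qquad L(\Lambda Q)=-2\omega Q,\qquad L(iyQ)=-2i\nabla Q.
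\end{equation}
We use the coordinates
$$X(v)=\big((v,yQ),(v,i\Lambda Q)\big)\in\R^4,\qquad Y(v)=(\mu,b)=\big((v,Q),(v,i\nabla Q)\big)\in\R^4.$$
The operator $L_-$ is nonnegative with kernel spanned by $Q$, and the kernel of $L_+$ is spanned by $\nabla Q$ \cite{Le}. By the argument of Weinstein \cite{We} (see \cite[Appendix B]{KMR} and \cite{Wu1}),
\begin{equation}\label{coer}
(Lv,v)\geq c\|v\|_{H^1}^2-C\big(|X(v)|^2+(v,Q)^2\big).
\end{equation}
If $g$ is a real Schwartz function orthogonal to $\ker L_\pm$, then $L_\pm f=g$ has a Schwartz solution. Indeed, the Fredholm alternative gives a solution, and each inversion of $\omega-\Delta$ in the equation gains two derivatives and one power of $\jy$. Since $L_\pm$ commute with rotations, they are invertible on each sector of spherical harmonics of degree $\geq2$.

The quadratic part of $N(Q_j+v)$ is $N_j(v)=N_j(v,v)$, where
$$N_j(v,w)=\phi_{\re(v\bar w)}Q_j+\phi_{Q_j\re v}\,w+\phi_{Q_j\re w}\,v.$$
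The trilinear form $(N_j(\cdot,\cdot),\cdot)$ is symmetric. We have $|\phi_{Q_j\re v}|\lesssim\jy^{-1}\|v\|$, so (\ref{tri}) and duality give
\begin{equation}\label{quad}
\|\jy N_j(v,w)\|\lesssim\|v\|\,\|w\|,\qquad \|N_j(v,w)\|\lesssim\|v\|\,\|\jy^{-1}w\|.
\end{equation}

\subsection{The equation in the moving frames}

For use in Section \ref{secuniq}, we allow $\mathcal C^1$ shifts $a_j(t)\in\R^3$, $g_j(t)\in\R$ with $|a_j|\leq1$. They vanish in the proof of existence. Set
$$\tG_jv=G_j\big[e^{ig_j}v(\cdot-a_j)\big],\qquad \tR_j=\tG_jQ_j,\qquad \tR=\sum_j\tR_j,\qquad V=\sum_j\phi_{|\tR_j|^2}.$$
Let $\tilde\alpha_j=\alpha_j+a_j$, and let $\tilde\Phi_j$ be defined as in (\ref{newton}) with the points $\tilde\alpha_k$. The equations for $\alpha_j,\beta_j,\theta_j$ give
$$(i\partial_t+\Delta)G_j=G_j\big(i\partial_t+\Delta-\omega_j+\Phi_j(\alpha_j)+\nabla\Phi_j(\alpha_j)\cdot y\big).$$
Hence the operator $\mathcal D=\partial_t+i(-\Delta+V)$ satisfies
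\begin{equation}\label{frame}
\mathcal D\tG_j=\tG_j\big(\partial_t+iL_{j,-}+iW_j+\mathsf m_j\big),\qquad \mathsf m_j=i\nu_j-\dot a_j\cdot\nabla,
\end{equation}
where
\begin{align}
W_j(t,y)&=\sum_{k\neq j}\phi_{Q_k^2}(y+\tilde\alpha_j-\tilde\alpha_k)-\tilde\Phi_j(\tilde\alpha_j)-\nabla\Phi_j(\alpha_j)\cdot y,\nonumber\\
\nu_j&=\dot g_j+\tilde\Phi_j(\tilde\alpha_j)-\Phi_j(\alpha_j)-\nabla\Phi_j(\alpha_j)\cdot a_j=\dot g_j+O(r^{-2}|a|).\label{nu}
\end{align}
We let $\Mod=\sum_j(|\nu_j|+|\dot a_j|)$. By Newton's theorem, $\phi_{Q_k^2}+M_k/(4\pi|y|)$ decays rapidly at infinity with all its derivatives. Taylor's formula then yields
\begin{equation}\label{W}
|W_j|\lesssim r^{-3}\jy^2\ \hbox{ for }|y|\leq r/2,\qquad |W_j|\lesssim r^{-3}\jy^3\ \hbox{ on }\R^3.
\end{equation}

\subsection{The tidal correction}

\begin{Prop}[Approximate solution]\label{approx}
There is a function $U_0=\sum_jG_j(Q_j+T_j)$ such that $\Psi=i\partial_tU_0+\Delta U_0-N(U_0)$ satisfies
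$$\|\Psi(t)\|_{H^1}\lesssim r^{-3}t^{-8/3}.$$
In the Schwartz space, $T_j$ and $\partial_tT_j$ are $O(r^{-3})$, and $t^2T_j$ converges.
\end{Prop}

\pf Here $a=g=0$. Each $T_j$ will be a finite sum of fixed Schwartz functions with time dependent coefficients. Products of profiles with different centers are $O(t^{-\infty})$, so (\ref{frame}) gives, in $H^1$,
$$\Psi=\sum_jG_j\Big[i\partial_tT_j-L_jT_j-N_j(T_j)-N(T_j)-(W_j+W_j')(Q_j+T_j)\Big]+O(t^{-\infty}),$$
where $W_j'(y)=\sum_{k\neq j}\phi_{|Q_k+T_k|^2-Q_k^2}(y+\alpha_j-\alpha_k)$.

Let $W_j^{(n)}(y)$ be the term of degree $n$ in the Taylor expansion of $\Phi_j(\alpha_j+y)$. It is a harmonic polynomial with coefficients $O(r^{-n-1})$. By (\ref{symb}), each of its first three time derivatives gains a factor $t^{-1}$. Up to $O(r^{-7}\jy^7)$, with the same bound on the gradient, $W_j$ equals $\sum_{n=2}^5W_j^{(n)}$. In the sectors of degree $2$ to $5$ we define
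$$\tau_j^{(n)}=-L_{j,+}^{-1}\big(W_j^{(n)}Q_j\big),\qquad T_j^{(1)}=\sum_{n=2}^5\tau_j^{(n)},\qquad T_j^{(2)}=L_{j,-}^{-1}\partial_tT_j^{(1)}.$$
The density $2Q_kT_k^{(1)}$ has size $r^{-3}$, and has neither mass nor dipole moment. Keeping its quadrupole moment, we get
$$\sum_{k\ne j}\phi_{2Q_kT_k^{(1)}}(y+\alpha_j-\alpha_k)=c_j(t)+O(r^{-7}\jy^4),\qquad |c_j|+t|\dot c_j|\lesssim r^{-6},$$
again with the same bound on the gradient of the remainder. Finally we solve, by a fixed right inverse of $L_{j,+}$,
$$L_{j,+}T_j^{(3)}=-\partial_tT_j^{(2)}-N_j(\tau_j^{(2)})-W_j^{(2)}\tau_j^{(2)}-c_jQ_j.$$
The right side is orthogonal to $\nabla Q_j$, because its first term lies in sectors of degree $\geq2$ and the others are even. As $r^{-3}\lesssim t^{-2}$, we have $T_j^{(l)}=O(r^{-3}t^{1-l})$ and $\partial_tT_j^{(l)}=O(r^{-3}t^{-l})$ for $l=1,2,3$.

Take $T_j=T_j^{(1)}+iT_j^{(2)}+T_j^{(3)}$. The terms left in $\Psi$ are of four kinds:
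\begin{itemize}
\item $i\partial_tT_j^{(3)}$, which is $O(r^{-3}t^{-3})$;
\item the field of $2Q_kT_k^{(3)}$ in $W_j'$, which is $O(r^{-4}t^{-2})$;
\item the two Taylor remainders above and the field of $|T_k|^2$, which are $O(r^{-7})$;
\item products of two factors $O(r^{-3})$, one of which carries an extra $r^{-1}$ or $t^{-1}$.
\end{itemize}
All are $O(r^{-3}t^{-8/3})$ since $r\gtrsim t^{2/3}$. Lastly $T_j=\tau_j^{(2)}+o(r^{-3})$, so $t^2T_j$ converges by (\ref{symb}).\fin

\section{Reduction of the linearized flow}

\subsection{One soliton}

Let $\cK$ be the real span of $iQ,\nabla Q,\Lambda Q,iyQ$. The map $(X,Y):\cK\to\R^8$ is an isomorphism. Let $\Pi$ be the projection onto $\{X=Y=0\}=(i\cK)^\perp$ along $\cK$. Then $\Pi^*=i\Pi i^{-1}$, and $\Pi$ commutes with $iL$ by (\ref{null}).

Let $H^{k,n}=\jy^{-n}H^k$. We call an operator {\it localized of order $d$} if it is bounded from $H^{k,-n}$ to $H^{k-d,n}$ for all integers $k,n$. For example, $B$ and $1-\Pi$ are localized of order $-2$.

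\begin{Prop}[Diagonalization]\label{diag}
There are a symmetric invertible operator $S$ on $L^2$ with $SiS=i$, and a complex linear self-adjoint operator $H\geq c>0$ with domain $H^2$, such that:

(i) $S^{\pm1}-1$ is localized of order $-2$, and $B'=H-L_-$ is localized of order $0$;

(ii) $S\Pi S^{-1}$ is a complex linear orthogonal projection which commutes with $H$;

(iii) $Z=S\Pi$ satisfies $Z\,iL=iH\,Z$, and $K=Z-1$ is localized of order $-2$.
\end{Prop}

\pf {\bf Step 1.} Removal of the kernel. Set
$$\hat L=\Pi^*L\Pi+(1-\Pi)^*(1-\Pi),\qquad L_0v=L_-v+Q\int Qv,$$
and $A=-i\hat L$, $A_0=-iL_0$. The forms $(\hat Lv,v)$ and $(L_0v,v)$ are equivalent to $\|v\|_{H^1}^2$, the first one by (\ref{coer}). The difference $A-A_0$ is localized of order $-2$. Since $A=\Pi(-iL)\Pi+(1-\Pi)(-i)(1-\Pi)$, we have $A\Pi=\Pi A=\Pi(-iL)$.

We claim that on every $H^{k,n}$,
\begin{equation}\label{res}
\|(A-s)^{-1}\|+\|(A_0-s)^{-1}\|\lesssim\langle s\rangle^{-1},\qquad s\in\R.
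\end{equation}
Write $A=A_1+A_2$ with $A_1=-i(\omega-\Delta)$. The Fourier multiplier $(A_1-s)^{-1}$ satisfies this bound, and $A_2$ maps $H^{k,n}$ to $H^{k,n+1}$. Thus $(A_1-s)^{-1}A_2$ maps $H^{k,n}$ to $H^{k+2,n+1}$. On $H^{k,n}$ it is compact, continuous in $s$, and small for large $|s|$. An element $v$ of the kernel of $1+(A_1-s)^{-1}A_2$ is therefore a Schwartz function with $Av=sv$. If $s\neq0$, then $s(\hat Lv,v)=(\hat Lv,-i\hat Lv)=0$. If $s=0$, then $\hat Lv=0$. In both cases $v=0$, and the Fredholm alternative gives (\ref{res}) for $A$. The proof for $A_0$ is the same.

{\bf Step 2.} The complex structure. Equip $H^1$ with the scalar product $(\hat L\cdot,\cdot)$. Then $A$, with domain $H^3$, is skew-adjoint and invertible. Its polar part $J=-A|A|^{-1}$ satisfies $J^2=-1$ and commutes with $A$ and $\Pi$. On $H^3$ it is given by
$$J=\frac1\pi\int_0^\infty\big[(A-s)^{-1}+(A+s)^{-1}\big]ds.$$
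For $A_0$ the same integral equals $i$, because $L_0$ is complex linear and positive. Hence
$$J-i=\frac1\pi\int_\R(A-s)^{-1}(A_0-A)(A_0-s)^{-1}ds,$$
and this operator is localized of order $-2$ by (\ref{res}).

{\bf Step 3.} Conclusion. The operator $\Sigma=-iJ=\hat L|A|^{-1}$ is symmetric and nonnegative on $L^2$, and $\Sigma-1$ is localized of order $-2$. The relation $J^2=-1$ reads $\Sigma^{-1}=i\Sigma i^{-1}$. Thus $S=\Sigma^{1/2}$ satisfies $S^{-1}=iSi^{-1}$, that is $SiS=i$. By Taylor's formula, for every $l$, $S^{\pm1}-1$ is the sum of a polynomial in $\Sigma-1$ without constant term and of an operator $(\Sigma-1)^lC_l(\Sigma-1)^l$ with $C_l$ bounded on $L^2$. So it is localized of order $-2$.

Let $H=S^{-1}\hat LS^{-1}$. Then (i) holds, $SAS^{-1}=-iH$ and $SJS^{-1}=i$. Since $A,J,\Pi$ commute, so do $H$, $i$ and $S\Pi S^{-1}$. Moreover
$$(S\Pi S^{-1})^*=S^{-1}i\Pi i^{-1}S=i(S\Pi S^{-1})i^{-1}=S\Pi S^{-1},$$
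which proves (ii). Finally $Z(-iL)=SA\Pi=-iHZ$.\fin

\subsection{Several solitons}

Consider a solution $\e$, continuous with values in $H^1$, of
\begin{equation}\label{lin}
\partial_t\e=-i\cL\e+F,\qquad \cL=-\Delta+N'(\tR),
\end{equation}
where $F$ is continuous with values in $L^2$. We set $v_j=\tG_j^{-1}\e$, $X_j=X(v_j)$, $Y_j=Y(v_j)=(\mu_j,b_j)$, and we write $X=(X_j)$, $Y=(Y_j)$. The main unknown is
$$z=\cZ\e,\qquad \cZ=1+\sum_j\tG_jK_j\tG_j^{-1}.$$

For $k\neq j$, $\cL\e$ contains the crossed term
\begin{equation}\label{cross}
2\phi_{\re(\e\overline{\tR_k})}\tR_j=-\frac1{2\pi}\tG_j\int\frac{Q_j(y)Q_k(y')}{|\tilde\alpha_j-\tilde\alpha_k+y-y'|}\re v_k(y')\,dy'.
\end{equation}
If the Coulomb kernel is expanded to degree $n$ in $y-y'$, the remainder has Hilbert--Schmidt norm $O(r^{-n-2})$. The case $n=1$ gives
\begin{equation}\label{cL}
\cL\e=(-\Delta+V)\e+\sum_j\tG_j\big(B_jv_j+\ell_jQ_j\big)+O(r^{-3}\|\e\|),
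\end{equation}
where $\ell_j(y)$ is a real affine function such that
$$|\ell_j(0)|\lesssim r^{-1}|Y|+r^{-2}|X|,\qquad |\nabla\ell_j|\lesssim r^{-2}|Y|.$$
Note that $i\ell_jQ_j\in\cK_j$. By (\ref{frame}),
\begin{equation}\label{vj}
\partial_tv_j=-iL_jv_j-(iW_j+\mathsf m_j)v_j-i\ell_jQ_j+\tG_j^{-1}F+e_j.
\end{equation}
Here $e_j$ collects the remainder in (\ref{cL}) and the terms localized at the other solitons, so that $\|\jy^{-3}e_j\|+\|e_j\|_{L^2(|y|\leq r/2)}\lesssim r^{-3}\|\e\|$.

\begin{Prop}[Almost conservation law]\label{cons}
For large $t$, we have $\cZ\tG_j\kappa=O(t^{-\infty}\|\kappa\|)$ for $\kappa\in\cK_j$, and
\begin{gather}
\e=\sum_j\tG_j(1-\Pi_j)v_j+O(\|z\|+t^{-\infty}\|\e\|),\qquad \|\e\|\sim\|z\|+|X|+|Y|,\label{equiv}\\
\frac12\frac d{dt}\|z\|^2=(z,\cZ F)+O\big((r^{-3}+\Mod)\|\e\|\,\|z\|\big).\label{dz}
\end{gather}
\end{Prop}

\pf The product of two localized operators attached to different solitons has norm $O(t^{-\infty})$. Since $Z_j\cK_j=0$, this gives the first claim. For the same reason,
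$$\Big(1+\sum_j\tG_j(S_j^{-1}-1)\tG_j^{-1}\Big)z=\e-\sum_j\tG_j(1-\Pi_j)v_j+O(t^{-\infty}\|\e\|).$$
This proves (\ref{equiv}), because $(1-\Pi_j)v_j$ is a fixed linear function of $(X_j,Y_j)$.

Next, (\ref{frame}) gives
$$\mathcal Dz=\cZ\mathcal D\e+\sum_j\tG_j\big[iL_{j,-}+iW_j+\mathsf m_j,K_j\big]v_j.$$
By (\ref{W}), $[iW_j+\mathsf m_j,K_j]$ has norm $O(r^{-3}+\Mod)$. The identity $Z\,iL=iHZ$ reads $[iL_-,K]=Z\,iB-iB'Z$. By (\ref{cL}) and the first claim,
$$\cZ\mathcal D\e=-\sum_j\tG_jZ_j\,iB_jv_j+\cZ F+O(r^{-3}\|\e\|).$$
The terms in $B_j$ cancel, and $B_j'Z_jv_j=B_j'\tG_j^{-1}z+O(t^{-\infty}\|\e\|)$. Therefore
$$\partial_tz=-i\Big(-\Delta+V+\sum_j\tG_jB_j'\tG_j^{-1}\Big)z+\cZ F+O\big((r^{-3}+\Mod)\|\e\|\big).$$
The operator in parentheses is complex linear and self-adjoint, which gives (\ref{dz}).\fin

\section{Construction of the multisoliton}

In this section $a=g=0$. We use the following elementary fact. Let $\mathsf B$ be a matrix with no eigenvalue of real part $-p$. Let $P_-$ and $P_+$ be its spectral projections for real parts $<-p$ and $>-p$. The solution of $t\dot\zeta=\mathsf B\zeta+f$ on $[t_0,t_1]$ with $P_-\zeta(t_0)=0$ and $P_+\zeta(t_1)=0$ is
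$$\zeta(t)=\int_{t_0}^t(t/s)^{\mathsf B}P_-f(s)\frac{ds}s-\int_t^{t_1}(t/s)^{\mathsf B}P_+f(s)\frac{ds}s.$$
Hence, uniformly in $t_0$ and $t_1$,
\begin{equation}\label{dich}
\sup t^p|\zeta|\leq C\sup t^p|f|.
\end{equation}
This remains true for $t_1=+\infty$ if the condition at $t_1$ is replaced by $\zeta=O(t^{-p})$.

\subsection{The linear problem}

Let $|f|_t=\|f\|+t^{-1/2}\|\nabla f\|$. Let $\mathcal Y_n$ be the space of $f\in\mathcal C([t_0,+\infty),H^1)$ for which the norm $\sup_{t\geq t_0}t^n|f(t)|_t$ is finite.

\begin{Lemma}[Inversion of the linearized flow]\label{solve}
There are $p\in(3\sigma+\frac32,3\sigma+\frac53)$ and $C>0$ such that for all large $t_0$, the equation
\begin{equation}\label{lin0}
\partial_t\e=-i\big(-\Delta+N'(U_0)\big)\e+F
\end{equation}
has a linear solution operator $F\mapsto\e$ from $\mathcal Y_{p+1}$ to $\mathcal Y_{p-1}$ of norm at most $C$.
\end{Lemma}

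\pf {\bf Step 1.} A Fuchsian system. Equation (\ref{lin0}) is (\ref{lin}) with source $F-i\mathcal E\e$, where $\mathcal E=N'(U_0)-N'(R)$ has norm $O(t^{-2})$ on $L^2$. We pair (\ref{vj}) with $yQ_j$ and $i\Lambda Q_j$, and use (\ref{null}):
$$\dot X_j=(-2b_j,2\omega_j\mu_j)+O\big(r^{-1}|Y|+r^{-2}|X|+t^{-2}\|\e\|+\|F\|\big).$$
Now pair (\ref{vj}) with $Q_j$ and $i\nabla Q_j$. The terms $L_jv_j$ and $\ell_j(0)$ drop out, and we find
$$\dot Y=t^{-2}\mathsf L(t)\e+O\big(r^{-2}|Y|+r^{-4}\|\e\|+\|F\|\big).$$
The uniformly bounded maps $\mathsf L(t):L^2\to\R^{4m}$ come from three sources: the potentials $W_j^{(2)}$, the terms of degree two in (\ref{cross}), and $\mathcal E$. For a fixed Schwartz function $\kappa$, $\mathsf L(t)G_k\kappa$ converges as $t\to+\infty$. For the first two sources this is (\ref{symb}). For the third, $\mathcal EG_k\kappa=2G_kN_k(T_k,\kappa)+o(t^{-2})$, and $t^2T_k$ converges. By (\ref{equiv}), there is thus a constant matrix $\mathsf B_1$ such that
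$$\mathsf L(t)\e=\mathsf B_1X+o(|X|)+O(|Y|+\|z\|).$$
Let $\zeta=(X/t,Y)$, so that $\|\e\|\lesssim t|\zeta|+\|z\|$. With (\ref{dz}), we obtain, for a constant matrix $\mathsf B$,
\begin{equation}\label{fuchs}
\begin{aligned}
|t\dot\zeta-\mathsf B\zeta|&\leq o(1)(|\zeta|+\|z\|)+Ct\|F\|,\\
\Big|t\frac d{dt}\|z\|\Big|&\leq C|\zeta|+o(1)\|z\|+Ct\|F\|.
\end{aligned}
\end{equation}
We fix $p$ in the stated interval so that $\mathsf B$ has no eigenvalue of real part $-p$.

{\bf Step 2.} A boundary value problem. In the spirit of \cite{CMM}, we adjust finitely many final data. On $[t_0,t_1]$ we impose
$$\e(t_1)\in\sum_jG_j(t_1)\cK_j,\qquad P_+\zeta(t_1)=0,\qquad P_-\zeta(t_0)=0.$$
The first condition gives $\|z(t_1)\|\leq|\zeta(t_1)|$. Let $\mathsf a=\sup t^p|\zeta|$, $\mathsf a'=\sup t^p\|z\|$ and $\mathsf f=\|F\|_{\mathcal Y_{p+1}}$. From (\ref{dich}) and (\ref{fuchs}), as $t_0\to+\infty$,
$$\mathsf a\leq o(1)(\mathsf a+\mathsf a')+C\mathsf f,\qquad \mathsf a'\leq C\mathsf a+o(1)\mathsf a'+C\mathsf f.$$
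Hence $\mathsf a+\mathsf a'\lesssim\mathsf f$, and $\|\e(t)\|\lesssim\mathsf f\,t^{1-p}$.

The final data allowed by the first two conditions are parametrized by $\zeta(t_1)\in\operatorname{Ran}P_-$. The map $\zeta(t_1)\mapsto P_-\zeta(t_0)$ is affine on this space. Its linear part is injective, by the last estimate with $F=0$. So the boundary value problem has a solution.

The symmetric operator $N'(U_0)$ and its time derivative are uniformly bounded on $L^2$. Thus
$$\Big|\frac d{dt}\big(\|\nabla\e\|^2+(N'(U_0)\e,\e)\big)\Big|\lesssim\|\e\|^2+\|\e\|_{H^1}\|F\|_{H^1}.$$
We integrate from $t_1$, where $\|\e\|_{H^1}\lesssim\|\e\|$, and get $\|\nabla\e(t)\|\lesssim\mathsf f\,t^{3/2-p}$.

Let $t_1\to+\infty$ and take a weak $H^1$ limit of $\e(t_0)$. This gives a solution with $\|\e\|_{\mathcal Y_{p-1}}\lesssim\mathsf f$, with $|\zeta|+\|z\|=O(t^{-p})$, and with $P_-\zeta(t_0)=0$. By the same estimates for $t_1=+\infty$, the last two properties determine it. So it depends linearly on $F$.\fin

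\subsection{Proof of existence}

The function $U=U_0+\e$ solves (\ref{hartree}) if $\e$ solves (\ref{lin0}) with
$$F=F(\e)=i\Psi-i\big[N(U_0+\e)-N(U_0)-N'(U_0)\e\big].$$
By (\ref{tri}), for $\e,\e'$ bounded in $H^1$,
$$|F(\e)-F(\e')|_t\lesssim(|\e|_t+|\e'|_t)\,|\e-\e'|_t.$$
Indeed, in the quadratic terms we measure $U_0$ or $\nabla U_0$ in $H^1$. In the cubic terms we measure in $H^1$ a factor $\e$ or $\e'$ which carries no derivative. On the unit ball of $\mathcal Y_{p-1}$, the map $F$ with values in $\mathcal Y_{p+1}$ thus has Lipschitz constant $O(t_0^{3-p})$, and $p>3$. Also $\|\Psi\|_{\mathcal Y_{p+1}}\to0$ as $t_0\to+\infty$, since $p<3\sigma+\frac53$.

Lemma \ref{solve} and the contraction principle give a solution with $\|\e\|_{H^1}\lesssim t^{3/2-p}=o(r^{-3})$. It follows that
\begin{equation}\label{tide}
U=R+\sum_jG_j\tau_j^{(2)}+o(r^{-3})\quad\hbox{in }H^1.
\end{equation}
This proves Part 1 of Theorem \ref{main}.

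\subsection{Non uniqueness in the presence of a parabolic cluster}

Suppose that a cluster $I$ contains at least two bodies, and let $h\in\R$. We shift the internal motion of $I$ in time by setting
$$\alpha_j'(t)=\alpha_j(t)+q_j(t+h)-q_j(t)\ \hbox{ for }j\in I,\qquad \alpha_j'=\alpha_j\ \hbox{ otherwise}.$$
The forces between clusters have gradients and time derivatives $O(t^{-3})$. So $\alpha'$ solves Newton's second order equations up to $O(t^{-3})$. We look for an exact motion $\alpha^h=\alpha'+d$. By (\ref{symb}), the equation for $\zeta=(d,t\dot d)$ takes the form
$$t\dot\zeta=\mathsf B'\zeta+f(t,\zeta),$$
where $\mathsf B'$ is constant, $f(t,0)=O(t^{-1})$, and $f(t,\cdot)$ has Lipschitz constant $o(1)$ on the unit ball. We apply (\ref{dich}) with an admissible $p\in(\frac13,1)$, and the contraction principle gives a solution $\zeta=O(t^{-p})$. Thus, setting $\xi_j^\infty=0$ for $j\notin I$,
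$$\alpha_j^h-\alpha_j=t^{-1/3}\big(\tfrac23h\,\xi_j^\infty+o(1)\big),\qquad \beta^h-\beta=O(t^{-4/3}).$$
Then $\dot\theta^h-\dot\theta=O(t^{-4/3})$, and we choose the constants so that $\theta^h-\theta\to0$. The corresponding sums of solitons satisfy $R^h-R\to0$ in $H^1$. Comparing moduli, we also see that $\|R^h-R^{h'}\|\gtrsim t^{-1/3}$ for $h\neq h'$. Part 1 provides solutions $U^h=R^h+O(t^{-2})$ in $H^1$. They are distinct and satisfy (\ref{conv}), which proves Part 3.

\begin{remark}\label{ellipse}\rm
For an elliptic two body motion, no solution satisfies (\ref{conv}). To see this, put the center of mass at rest and take a limit of $u$ along multiples of the period. We obtain an exact solution $\sum_je^{ig_j}G_jQ_j$ with constant $g_j$. By (\ref{frame}), $\sum_jf_je^{ig_j}G_jQ_j=0$ for continuous real functions $f_j=\dot\beta_j\cdot x+O(1)$. As $\dot\beta_j\ne0$, the quotient of the two solitons is real on an open set. This forces $\beta_1=\beta_2$, which is false. The argument says nothing about bound pairs of permanently deformed solitons.
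\end{remark}

\section{Control of the dynamics in the hyperbolic regime}\label{secuniq}

We now prove Part 2. From here on $r\sim t$, $U$ is the solution of Part 1, and $u$ is any solution satisfying (\ref{conv}).

\subsection{Control of the modulation parameters}

Let $U_1=U-R$, which is $O(t^{-3})$ in $H^1$. By the implicit function theorem, for large $t$ there are $\mathcal C^1$ shifts $(a,g)$ such that
$$u=\tR+U_1+\e,\qquad X=0,\qquad \delta:=|a|+|g|\to0,\qquad \|\e\|_{H^1}\to0.$$
We claim that $\e$ solves (\ref{lin}) with
\begin{equation}\label{F}
F=-\sum_j\tG_j\big(\mathsf m_jQ_j+iN_j(v_j)\big)-iN(\e)+E,\qquad \|E\|\lesssim t^{-3}(\delta+\|\e\|).
\end{equation}
Indeed, by (\ref{frame}), $\partial_t\tR-i\Delta\tR+iN(\tR)=\sum_j\tG_j\mathsf m_jQ_j+\Xi(a,g)$, where
$$\Xi(a,g)=i\sum_j\tG_j(W_jQ_j)+i\big(\phi_{|\tR|^2}-V\big)\tR.$$
The derivatives of $\Xi$ with respect to $(a,g)$ are $O(t^{-3})$. Subtracting the equations for $u$ and $U$, we find
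$$E=\Xi(0,0)-\Xi(a,g)-i\big[N(\tR+\e+U_1)-N(\tR+\e)-N(R+U_1)+N(R)\big].$$
The bracket is $O(\|U_1\|\,\|\tR+\e-R\|)$ by (\ref{tri}), which proves (\ref{F}).

Pair (\ref{vj}) with $yQ_j$ and $i\Lambda Q_j$, and use $X=0$. By (\ref{quad}), the terms $N_k(v_k)$ with $k\neq j$ contribute $O(t^{-1}\|\e\|^2)$. We first get
\begin{equation}\label{mod}
\Mod\lesssim|Y|+\|\e\|^2+t^{-3}(\delta+\|\e\|),
\end{equation}
and then, using (\ref{nu}),
\begin{equation}\label{ag}
\begin{aligned}
\tfrac12M_j\dot a_j&=-2b_j+O(\|\e\|^2+t^{-2}),\\
\tfrac12M_j\dot g_j&=2\omega_j\mu_j-(N_j(v_j),\Lambda Q_j)+O\big(|Y|\,\|\e\|+t^{-1}\|\e\|+t^{-2}\big)+o(\|\e\|^2).
\end{aligned}
\end{equation}
The functions $Q_j$ and $i\nabla Q_j$ are orthogonal to $\mathsf m_jQ_j$. Pairing (\ref{vj}) with them gives
\begin{equation}\label{dY}
|\dot Y|\lesssim\|\e\|^2+t^{-2}\|\e\|+t^{-3}\delta.
\end{equation}
The main estimate of this section is the following.

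\begin{Prop}[Decay of the remainder]\label{decay}
As $t\to+\infty$, $\|\e(t)\|=o(1/t)$.
\end{Prop}

\noindent{\bf Proof of Part 2 of Theorem \ref{main} assuming Proposition \ref{decay}.} Let $n=\|z\|+|Y|$, which is comparable to $\|\e\|$ by (\ref{equiv}). Since $\mathsf m_jQ_j\in\cK_j$, Proposition \ref{cons} together with (\ref{F}), (\ref{mod}), (\ref{dY}) and (\ref{nu}) gives
$$|\dot n|\lesssim n^2+t^{-2}n+t^{-3}\delta,\qquad |\dot\delta|\lesssim n+t^{-2}\delta.$$
As $n=o(1/t)$, we have $\frac d{dt}(t^{1/2}n)\geq-Ct^{-5/2}\delta$ for large $t$, and $t^{1/2}n\to0$. Let $\bar\delta(t)=\sup_{s\geq t}\delta(s)$. Integrating from $+\infty$, we find $n\lesssim t^{-2}\bar\delta$, and then $\bar\delta\lesssim t^{-1}\bar\delta$. So $\delta=n=0$ for large $t$, that is $u=U$.\fin

The next three subsections prove Proposition \ref{decay}.

\subsection{Square integrability of the remainder}

\begin{Lemma}\label{L2}
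We have $\int^{+\infty}\|\e(t)\|_{H^1}^2dt<\infty$.
\end{Lemma}

\pf We call a function $f(t)$ {\it negligible}, and write $f\simeq0$, if
$$\Big|\int_{t_0}^{t_1}f\,dt\Big|\leq o(1)\Big(1+\int_{t_0}^{t_1}\|\e\|_{H^1}^2dt\Big)\quad\hbox{as }t_0\to+\infty,\hbox{ uniformly in }t_1\geq t_0.$$
The derivative of a function tending to zero is negligible. So is any term $O(t^{-2}+t^{-1}\|\e\|_{H^1})+o(\|\e\|_{H^1}^2)$. It suffices to bound $\|\e\|_{H^1}^2$ by a negligible function.

{\bf Step 1.} Convergence of the shifts. By (\ref{ag}), $Y=\mathsf M(\dot a,\dot g)+o(\|\e\|)+O(t^{-2})$ for a constant matrix $\mathsf M$. Using (\ref{dY}) and $\delta\to0$, we get
$$|Y|^2\simeq\frac d{dt}\big[Y\cdot\mathsf M(a,g)\big]-\dot Y\cdot\mathsf M(a,g)\simeq0.$$
By the Cauchy--Schwarz inequality, $|Y|\,\|\e\|_{H^1}\simeq0$. Since $\dot a\simeq0$ and $\dot g\simeq0$, (\ref{ag}) now gives
\begin{equation}\label{avg}
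b_j\simeq O(\|\e\|^2),\qquad 2\omega_j\mu_j\simeq(N_j(v_j),\Lambda Q_j)=O(\|\e\|^2).
\end{equation}

{\bf Step 2.} Conservation laws. By (\ref{conv}), $\|u\|^2=\sum M_j$ and $\mathcal H(u)=\mathcal H(U)=\mathcal H(\tR)+O(t^{-2})$. Moreover
$$\mathcal H'(\tR)=\sum_j\tG_j\big[(|\beta_j|^2-\omega_j)Q_j-2i\beta_j\cdot\nabla Q_j\big]+O(t^{-1}).$$
Expanding both conserved quantities, we obtain
\begin{gather}
\|\e\|^2+2\sum_j\mu_j=O(t^{-3}),\label{mass}\\
\frac12(\cL\e,\e)+\sum_j\big[(|\beta_j|^2-\omega_j)\mu_j-2\beta_j\cdot b_j\big]=O(t^{-2}+t^{-1}\|\e\|)+o(\|\e\|^2).\label{energy}
\end{gather}
Each $\beta_j$ is within $O(1/t)$ of its limit. So (\ref{avg}) and (\ref{energy}) imply
\begin{equation}\label{grad}
\|\e\|_{H^1}^2\leq C\|\e\|^2+\hbox{negligible}.
\end{equation}

{\bf Step 3.} A virial identity. We fix $j$ and drop it. Let $\mathsf V=\phi_{Q^2}+B$ and $\mathcal A=y\cdot\nabla+\frac32$. If both $Q$ and $v$ undergo the scaling $f\mapsto s^2f(s\,\cdot)$, the quartic expression $(\mathsf Vv,v)$ is multiplied by $s^3$. Differentiating at $s=1$ gives $2(N_j(v),\Lambda Q)+2(\mathsf Vv,\Lambda v)=3(\mathsf Vv,v)$, that is
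\begin{equation}\label{scal}
(N_j(v),\Lambda Q)+(\mathsf Vv,\mathcal Av)=(\mathsf Vv,v).
\end{equation}
Here $(\mathsf Vv,\mathcal Av)=-\frac12\int(y\cdot\nabla\phi_{Q^2})|v|^2-(\mathcal ABv,v)$ is a bounded form on $L^2$.

Let $\rho$ be large. Take $\chi(y)=\chi_0(\log|y|/\log\rho)$, where $0\leq\chi_0\leq1$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. Set $\mathsf w=\chi^2y$ and $\mathcal A_\rho=\mathsf w\cdot\nabla+\frac12\operatorname{div}\mathsf w$. We write $o_\rho(1)$ for quantities which tend to zero as $\rho\to+\infty$, uniformly in $v$ and $t$. Since $D\mathsf w=\chi^2\,\mathrm{Id}+O(1/\log\rho)$,
$$(-\Delta v,\mathcal A_\rho v)=\re\int D\mathsf w(\nabla v,\nabla\bar v)-\frac14\int(\Delta\operatorname{div}\mathsf w)|v|^2=\|\nabla(\chi v)\|^2+o_\rho(1)\|v\|_{H^1}^2.$$
Up to $o_\rho(1)\|v\|^2$, we may replace $\mathcal A$ by $\mathcal A_\rho$ on the left of (\ref{scal}), and $v$ by $\chi v$ on the right. With (\ref{coer}) and $X=0$, this yields
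\begin{equation}\label{sign}
\begin{aligned}
(N_j(v),\Lambda Q)+(Lv,\mathcal A_\rho v)&=(L\chi v,\chi v)-\omega\|\chi v\|^2+o_\rho(1)\|v\|_{H^1}^2\\
&\geq-(1-c)\,\omega\|\chi v\|^2-C|Y|^2-o_\rho(1)\|v\|_{H^1}^2,
\end{aligned}
\end{equation}
where $c\in(0,1)$ is independent of $\rho$. For fixed $\rho$, (\ref{vj}), (\ref{F}) and (\ref{mod}) give the local virial identity
$$\frac12\frac d{dt}(iv,\mathcal A_\rho v)=(Lv,\mathcal A_\rho v)+O\big((|Y|+\|\e\|^2+t^{-3})\|\e\|_{H^1}\big),$$
which holds in $H^1$ by the usual regularization. Hence $(Lv,\mathcal A_\rho v)\simeq0$.

{\bf Step 4.} Conclusion. For large $t$, $\sum_j\|\chi v_j\|^2\leq\|\e\|^2$. By (\ref{mass}), (\ref{avg}) and (\ref{sign}),
\begin{align*}
0&\simeq\|\e\|^2+\sum_j\omega_j^{-1}\big[(N_j(v_j),\Lambda Q_j)+(L_jv_j,\mathcal A_\rho v_j)\big]\\
&\geq c\|\e\|^2-C|Y|^2-o_\rho(1)\|\e\|_{H^1}^2.
\end{align*}
The constant in (\ref{grad}) does not depend on $\rho$. We fix $\rho$ large and conclude that $\|\e\|_{H^1}^2$ is bounded by a negligible function.\fin

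\subsection{Control of $\e$ in $H^1$}

Let $0\leq\psi\leq1$ be a smooth function supported in a small ball and equal to $1$ for $|x|\leq2c_1$, such that $\sqrt{1-\psi^2}$ is smooth. Set $\psi_j=\psi((x-\alpha_j)/t)$ and $\psi_0=(1-\sum_{j\geq1}\psi_j^2)^{1/2}$. The ball is so small that $\psi_j$ is supported in $|x-\alpha_j|\leq r/4$. We put $\tilde v_j=\tG_j^{-1}(\psi_j\e)$.

\begin{Lemma}\label{point}
We have $\|\e\|_{H^1}^2+|Y|+\Mod=o(1/t)$.
\end{Lemma}

\pf We localize the conservation laws as in \cite{MMT,KMR}. Let $\Omega=\{x:\min_k|x-\alpha_k|\geq c_1t\}$. Then $f(t)=\|u\|_{H^1(\Omega)}^2\lesssim\|\e\|_{H^1}^2+t^{-6}$ is integrable by Lemma \ref{L2}. The derivatives of $\psi_j$ are $O(1/t)$ and supported in $\Omega$. Therefore $\frac d{dt}\|\psi_ju\|^2=O(f/t)$ and
$$\frac d{dt}\mathcal P(\psi_ju)=-\frac1{8\pi}\iint\big(\psi_j^2(x)-\psi_j^2(x')\big)\frac{x-x'}{|x-x'|^3}|u(x)|^2|u(x')|^2dx\,dx'+O(f/t).$$
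Where $|x-x'|\leq c_1t$, the kernel is $O(t^{-1}|x-x'|^{-1})$ and is supported in $\Omega\times\Omega$. This part is $O(f/t)$ by (\ref{tri}). Elsewhere the kernel is $O(t^{-2})$. Since $|u|^2-\sum_kQ_k^2(\cdot-\alpha_k)\to0$ in $L^1$, that part equals $M_j\dot\beta_j+o(t^{-2})$. Integration from $+\infty$ gives
$$\|\psi_ju\|^2=M_j+o(1/t),\qquad \mathcal P(\psi_ju)=M_j\beta_j+o(1/t).$$
In terms of $\e$, these relations read
\begin{equation}\label{loc}
2\mu_j+\|\psi_j\e\|^2=o(1/t),\qquad 2\beta_j\mu_j-2b_j+\mathcal P(\psi_j\e)=o(1/t).
\end{equation}
In particular $|Y|\lesssim\|\e\|_{H^1}^2+o(1/t)$. Also $\|\psi_0\e\|^2=o(1/t)$, by (\ref{mass}). We eliminate $\mu_j$ and $b_j$ from (\ref{energy}) by means of (\ref{loc}):
$$(\cL\e,\e)+\|\psi_0\e\|^2+\sum_j\big[(\omega_j+|\beta_j|^2)\|\psi_j\e\|^2-2\beta_j\cdot\mathcal P(\psi_j\e)\big]=o(1/t)+o(\|\e\|^2).$$
We have $\|\nabla\e\|^2=\sum_{j\geq0}\|\nabla(\psi_j\e)\|^2+O(t^{-2}\|\e\|^2)$. By (\ref{cL}), the left side thus equals
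$$\|\psi_0\e\|_{H^1}^2+\sum_j(L_j\tilde v_j,\tilde v_j)+o(\|\e\|^2).$$
Now (\ref{coer}) gives $\|\e\|_{H^1}^2\lesssim|Y|^2+o(1/t)$. The lemma follows from the bound on $Y$ and (\ref{mod}).\fin

\subsection{Proof of Proposition \ref{decay}}

In (\ref{dz}), the quadratic terms of $F$ produce an error $\|\e\|^3$, which Lemma \ref{point} does not control. On the bound states and at low energies, we cancel it by using the Hamiltonian structure. On the rest of the spectrum, we use the following estimate, proved in Appendix B. We denote by $P_c$ the projection onto the continuous subspace of $H$.

\begin{Lemma}[Kato smoothing]\label{kato}
Let $\eta>0$. The operator $H$ has finitely many eigenvalues in $[\omega+\eta,+\infty)$, counted with multiplicity. Let $f$ be a real smooth function, zero on $(-\infty,\omega+\eta]$ and constant near $+\infty$. If $\partial_tw=-iHw+F_1+F_2$ on $[t_0,t_1]$, then, uniformly in $t_0$ and $t_1$,
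$$\|\jy^{-1}f(H)P_cw\|_{L^2_tL^2_y}\lesssim\|w(t_0)\|+\|F_1\|_{L^1_tL^2_y}+\|\jy F_2\|_{L^2_tL^2_y}.$$
\end{Lemma}

{\bf Step 1.} The equation near one soliton. Let $z_j=Z_j\tilde v_j$. Since $K_j$ is localized and $S_j^{-1}z_j=\Pi_j\tilde v_j$,
\begin{equation}\label{zj}
z_j=\tG_j^{-1}(\psi_jz)+O(t^{-\infty}\|\e\|),\qquad \|\jy^{-1}(v_j-S_j^{-1}z_j)\|\lesssim|Y|+\frac{\|\e\|}t=o(1/t).
\end{equation}
We view $\psi_j$ as the function $\psi((y+a_j)/t)$ of $(t,y)$, multiply (\ref{vj}) by it, and apply $Z_j$. This removes the elements of $\cK_j$ up to $O(t^{-\infty})$. By (\ref{F}), (\ref{quad}) and Lemma \ref{point},
\begin{equation}\label{dzj}
\partial_tz_j=-iH_jz_j-Z_jiN_j(v_j)+\frac1tZ_j\Gamma_jv_j+o(t^{-1}\|\e\|)+O(t^{-3}),
\end{equation}
where
$$\Gamma_j=t\big(i[-\Delta,\psi_j]+(\partial_t\psi_j)-i\psi_jW_j-\psi_j\mathsf m_j\big).$$
By (\ref{W}) and Lemma \ref{point}, $\Gamma_j$ is uniformly bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Its coefficients tend to zero locally uniformly, so $\Gamma_j^*f\to0$ in $L^2$ for each $f\in H^1$. Hence
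\begin{equation}\label{compact}
\|\mathsf C\,\Gamma_j\|_{L^2\to L^2}\to0\quad\hbox{for every compact }\mathsf C:H^{-1}\to L^2.
\end{equation}

{\bf Step 2.} The functional. Let $\eta\in(0,1)$, to be fixed later. Let $0\leq\varphi\leq1$ be smooth, equal to $1$ on $(-\infty,\eta]$ and to $0$ on $[2\eta,+\infty)$. For each soliton, define
$$P=1-\big(1-\varphi(H-\omega)\big)P_c,\qquad \tilde P=1-\big(1-\varphi(H-\omega-\eta)\big)P_c,\qquad \Theta=\Big(\frac H\omega-1\Big)\tilde P.$$
By Lemma \ref{kato}, $HP$ and $\Theta$ are bounded. Since $\tilde PP=P$ and $1+\Theta=(1-\tilde P)+\omega^{-1}H\tilde P$,
\begin{equation}\label{Theta}
(1+\Theta)P=\omega^{-1}HP,\qquad 1+\Theta\geq c_0,
\end{equation}
where $c_0\in(0,1)$ is independent of $\eta$. We set
$$\cG=\frac12\|z\|^2+\sum_j\Big[\frac12(\Theta_jz_j,z_j)+\frac1{3\omega_j}(N_j(w_j),w_j)\Big],\qquad w_j=S_j^{-1}P_jz_j.$$
By (\ref{zj}) and (\ref{Theta}), $\cG\geq\frac{c_0}2\|z\|^2-o(\|\e\|^2)$. So (\ref{equiv}) and Lemma \ref{point} give
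\begin{equation}\label{Gcoer}
\|\e\|^2\leq C_1|\cG|+o(t^{-2}),\qquad \cG=o(1/t),
\end{equation}
with $C_1$ independent of $\eta$.

Let $f_\eta(s)=\omega^{-1}s\,\varphi(s-\eta)$. The operator $\Theta-f_\eta(H-\omega)$ has finite rank and is built on $H^2$ eigenfunctions. The operator $f_\eta(H-\omega)-f_\eta(-\Delta)$ is compact on $L^2$, because $H-\omega+\Delta$ is relatively compact. It is also bounded from $H^{-2}$ to $L^2$. By interpolation, and since $K$ is compact on $H^{-1}$, the operator $\Theta Z-f_\eta(-\Delta)$ is compact from $H^{-1}$ to $L^2$. Finally $\|f_\eta(-\Delta)\|_{H^{-1}\to L^2}\leq C\eta$. Thus (\ref{compact}) gives
\begin{equation}\label{small}
\|\Theta_jZ_j\Gamma_j\|_{L^2\to L^2}\leq C\eta+o(1),
\end{equation}
with $C$ independent of $\eta$.

{\bf Step 3.} Variation of $\cG$. By (\ref{dz}), (\ref{F}), (\ref{quad}), (\ref{zj}) and Lemma \ref{point},
$$\frac12\frac d{dt}\|z\|^2=-\sum_j(z_j,Z_jiN_j(v_j))+o(t^{-1}\|\e\|^2)+o(t^{-3}).$$
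By (\ref{dzj}), $\partial_tw_j=-S_j^{-1}iH_jP_jz_j+o(1/t)$. By Proposition \ref{diag}(ii), the range of $Z$ is stable under functions of $H$, and for $w$ in this range,
$$(w,Z\,if)=(w,S\,if)=-(S^{-1}iw,f).$$
We differentiate $(\Theta_jz_j,z_j)$ by (\ref{dzj}), use (\ref{small}), and use the symmetry of the trilinear form in the cubic term. This gives
$$\Big|\dot\cG-\sum_j\mathcal I_j\Big|\leq\frac{C_2\eta+o(1)}t\|\e\|^2+o(t^{-3}),$$
where $C_2$ is independent of $\eta$ and
$$\mathcal I_j=\big(S_j^{-1}i(1+\Theta_j)z_j,N_j(v_j)\big)-\omega_j^{-1}\big(S_j^{-1}iH_jP_jz_j,N_j(w_j)\big).$$
The first relation in (\ref{Theta}) provides the cancellation:
$$\mathcal I_j=\big(S_j^{-1}i(1+\Theta_j)(1-P_j)z_j,N_j(v_j)\big)+\omega_j^{-1}\big(S_j^{-1}iH_jP_jz_j,N_j(v_j+w_j,v_j-w_j)\big).$$
We have $v_j-w_j=(v_j-S_j^{-1}z_j)+S_j^{-1}(1-P_j)z_j$. So (\ref{quad}) and (\ref{zj}) give $|\mathcal I_j|\leq C_\eta(k_j+o(1/t))\|\e\|^2$, where
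$$k_j(t)=\|\jy^{-1}(1-P_j)z_j\|+\|\jy^{-1}(1+\Theta_j)(1-P_j)z_j\|.$$
Both $1-P$ and $(1+\Theta)(1-P)$ have the form $f(H)P_c$ of Lemma \ref{kato}. We apply that lemma to (\ref{dzj}) on $[t,2t]$, with $F_2=-Z_jiN_j(v_j)$. By Lemma \ref{point},
$$\|z_j\|=o(t^{-1/2}),\qquad \|F_1\|=o(t^{-3/2}),\qquad \|\jy F_2\|=o(t^{-1}).$$
Hence $\|k_j\|_{L^2(t,2t)}=o(t^{-1/2})$, and so $\int_t^{2t}k_j\to0$.

{\bf Step 4.} Conclusion. Fix $\eta$ so that $C_1C_2\eta\leq\frac14$. By Step 3 and (\ref{Gcoer}), there is a function $k\geq0$ such that
$$|\dot\cG|\leq\Big(\frac1{4t}+k(t)\Big)\big(|\cG|+o(t^{-2})\big),\qquad \int_t^{2t}k\to0.$$
For large $t$ and $s\geq t$, we have $\exp\int_t^s(\frac1{4\tau}+k)\,d\tau\lesssim(s/t)^{1/2}$. Gronwall's lemma gives
$$|\cG(t)|\lesssim(s/t)^{1/2}|\cG(s)|+\int_t^s(\tau/t)^{1/2}\big(\tau^{-1}+k(\tau)\big)\,o(\tau^{-2})\,d\tau.$$
The first term tends to zero as $s\to+\infty$, by (\ref{Gcoer}). Summing over dyadic intervals shows that the second is $o(t^{-2})$. By (\ref{Gcoer}) again, $\|\e\|^2=o(t^{-2})$. This proves Proposition \ref{decay} and completes the proof of Theorem \ref{main}.\fin

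\appendix

\section{Proof of Lemma \ref{motion}}

The convergence of the shape of a parabolic cluster is the absence of infinite spin, recently proved by Wang and Yu \cite{WY}. For completeness we derive the form that we need, using the \L ojasiewicz argument of Haraux and Jendoubi \cite{HJ}.\medskip

{\bf Step 1.} Clusters. The potential energy tends to zero, so the velocities are bounded. By the theorem of Marchal and Saari \cite{MS}, a motion with $\alpha=O(t)$ satisfies $\alpha_j=\mathsf v_jt+O(t^{2/3})$ for some constant vectors $\mathsf v_j$. We group the bodies with equal $\mathsf v_j$. Consider a cluster with at least two bodies, and use the scalar product $\sum M_jq_j\cdot q_j'$. Then $q=O(t^{2/3})$ and
$$\ddot q=\nabla\mathcal U(q)+O(t^{-7/3}),\qquad \mathcal U(q)=\sum_{j<k}\frac{M_jM_k}{2\pi|q_j-q_k|}.$$
The energy $e=\frac12|\dot q|^2-\mathcal U(q)$ therefore satisfies $e=e_\infty+O(t^{-4/3})$. Since $\mathcal U(q)\to0$, we have $\frac{d^2}{dt^2}|q|^2\to4e_\infty$. This forces $e_\infty=0$.

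{\bf Step 2.} Self similar variables. Let $q=t^{2/3}\xi(s)$ with $s=\log t$, and $\cW(\xi)=\mathcal U(\xi)+\frac19|\xi|^2$. Then $\xi$ is bounded and
$$\xi''+\tfrac13\xi'=\nabla\cW(\xi)+O(e^{-s}).$$
The function $E_0=\frac12|\xi'|^2-\cW(\xi)$ satisfies $E_0'\leq-\frac14|\xi'|^2+Ce^{-2s}$. On the other hand,
$$E_0=t^{2/3}e(t)-\tfrac13(|\xi|^2)'-\tfrac13|\xi|^2$$
has bounded averages on intervals of length one. Hence $E_0$ is bounded and $\xi'\in L^2$.

For large $s$, the interval $[s,s+1]$ thus contains a point where $|\xi'|\leq1$, and $\mathcal U(\xi)\leq C$ at this point. The oscillation of $\xi$ on $[s,s+1]$ tends to zero. So $\xi$ stays in a compact set without collisions, and $\xi',\xi''$ are bounded.

{\bf Step 3.} Convergence. Let $D=|\xi'|+|\nabla\cW(\xi)|+e^{-s}$. For $c$ small and $C$ large, the function
$$E_1=E_0-c\,\nabla\cW(\xi)\cdot\xi'+Ce^{-2s}$$
satisfies $-E_1'\gtrsim D^2$. So $D\in L^2$, and $D\to0$ because it is Lipschitz. The limit set of $\xi$ is therefore a compact set of critical points of $\cW$, at the level $\cW_\infty=-\lim E_1$. Since $\cW$ is analytic, the \L ojasiewicz inequality $|\cW-\cW_\infty|^\vartheta\lesssim|\nabla\cW|$ holds near this set for some $\vartheta\in[\frac12,1)$. The positive function $E_2=E_1+\cW_\infty$ then satisfies $E_2^\vartheta\lesssim D$, so that $-(E_2^{1-\vartheta})'\gtrsim D$. Hence $\xi'\in L^1$, $\xi$ converges, and $\xi'\to0$.

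This gives the limits of $q$ and $\dot q$, and (\ref{symb}) except for the bounds with $n=2,3$. These follow from (\ref{newton}), which yields $\ddot\alpha=O(t^{-4/3})$ and $\dddot\alpha=O(t^{-7/3})$.\fin

\section{Proof of Lemma \ref{kato}}

Recall that $H=-\Delta+\omega+\phi_{Q^2}+B'$, where $|\partial^\gamma\phi_{Q^2}|\lesssim\jy^{-1-|\gamma|}$ and $B'$ is localized of order $0$. We first prove the statement on eigenvalues, together with
\begin{equation}\label{lap}
\sup\big\{\|\jy^{-1}P_c(H-\lambda)^{-1}\jy^{-1}\|:\ \re\lambda\geq\omega+\eta/2,\ \im\lambda\neq0\big\}<\infty.
\end{equation}

{\bf Step 1.} High energies. For a smooth potential with the above bounds, the classical high energy estimate \cite{Ro} states that
$$\|\jy^{-1}(L_--\lambda)^{-1}\jy^{-1}\|=O\big((\re\lambda)^{-1/2}\big)\quad\hbox{as }\re\lambda\to+\infty,$$
uniformly in $\im\lambda\ne0$. Since $\jy B'\jy$ is bounded, a Neumann series gives the same estimate for $H$. So $H$ has no large eigenvalue, and (\ref{lap}) holds for large $\re\lambda$.

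{\bf Step 2.} Bounded energies. We use Mourre's theory in the following form. Let $H,\mathsf A$ be self-adjoint. Assume that $e^{is\mathsf A}$ preserves the domain of $H$, that all iterated commutators of $H$ with $\mathsf A$ are bounded, and that on an open interval $I$,
$${\bf 1}_I(H)\,i[H,\mathsf A]\,{\bf 1}_I(H)\geq c\,{\bf 1}_I(H)+\hbox{compact},\qquad c>0.$$
Then:
\begin{itemize}
\item[(a)] the eigenvalues of $H$ in $I$ have finite multiplicity and do not accumulate in $I$ \cite{Mo};
\item[(b)] $\langle\mathsf A\rangle^{-1}(H-\lambda)^{-1}\langle\mathsf A\rangle^{-1}$ is uniformly bounded when $\im\lambda\neq0$ and $\re\lambda$ lies in a compact subset of $I$ without eigenvalues \cite{Mo};
\item[(c)] the eigenvectors with eigenvalue in $I$ belong to the domain of every power of $\mathsf A$ \cite{Ca,MW}.
\end{itemize}
We take $\mathsf A=\frac12(y\cdot\mathsf p+\mathsf p\cdot y)$ with $\mathsf p=-i\nabla(1-\Delta)^{-1}$. In Fourier variables, $e^{is\mathsf A}$ is induced by the flow of a bounded smooth vector field, so it preserves $H^2$. The operator $\mathsf A$ maps $H^{k,n}$ to $H^{k+1,n-1}$, so its iterated commutators with $B'$ are compact. By symbolic calculus, those with $\phi_{Q^2}$ are compact and those with $-\Delta$ are bounded. Moreover $i[-\Delta,\mathsf A]=f_0(-\Delta)$ with $f_0(s)=2s/(1+|s|)$, and $f_0(-\Delta)-f_0(H-\omega)$ is compact. The hypotheses thus hold on every interval $I\Subset(\omega,+\infty)$. By (a) and Step 1, the claim on eigenvalues follows.

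Let $\lambda_0>\omega$, and let $P_0$ be the eigenprojection of $H$ at $\lambda_0$, possibly zero. Following \cite{AHS}, consider $H+P_0$. By (c) it satisfies the same hypotheses, and it has no eigenvalue near $\lambda_0$. We have
$$P_c(H-\lambda)^{-1}=(H+P_0-\lambda)^{-1}-(1-P_c)(H+P_0-\lambda)^{-1},$$
and the last term is bounded on $L^2$ for $\re\lambda$ near $\lambda_0$. Since $\langle\mathsf A\rangle\jy^{-1}$ is bounded, (b) gives (\ref{lap}) near $\lambda_0$. By compactness and Step 1, (\ref{lap}) is proved.

{\bf Step 3.} Conclusion. The commutator $[H,\jy]$ is $H$-bounded, so $\jy^{-1}f(H)\jy$ is bounded by the Helffer--Sj\"ostrand formula. It follows that
$$\sup_{\im\lambda\neq0}\|\jy^{-1}f(H)P_c(H-\lambda)^{-1}\jy^{-1}\|<\infty.$$
Here we use (\ref{lap}) if $\re\lambda\geq\omega+\eta/2$, and the spectral theorem otherwise. The same holds with $f^2$ in place of $f$. By Kato's theorem \cite{Ka}, the bound for $f^2$ implies
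$$\|\jy^{-1}f(H)P_ce^{-itH}w_0\|_{L^2(\R,L^2)}\lesssim\|w_0\|.$$
This controls the contribution of $w(t_0)$ and, by Minkowski's inequality, that of $F_1$. The bound for $f$ and Plancherel's theorem in time control the contribution of $F_2$.\fin

\begin{thebibliography}{99}
\bibitem{AHS} S. Agmon, I. Herbst, E. Skibsted, Perturbation of embedded eigenvalues in the generalized $N$-body problem, Comm. Math. Phys. 122 (1989).
\bibitem{CSZ} D. Cao, Y. Su, D. Zhang, On uniqueness of multi-bubble blow-up solutions and multi-solitons to $L^2$-critical nonlinear Schr\"odinger equations, arXiv:2105.14554.
\bibitem{Ca} L. Cattaneo, Mourre's inequality and embedded bound states, Bull. Sci. Math. 129 (2005).
\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger equations, Courant Lecture Notes 10, 2003.
\bibitem{CF} R. C\^ote, X. Friederich, On smoothness and uniqueness of multi-solitons of the non-linear Schr\"odinger equations, arXiv:2006.10987.
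\bibitem{CMM} R. C\^ote, Y. Martel, F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. 27 (2011).
\bibitem{GSW} J. G\'omez, T. Schmid, Y. Wu, Multisoliton solutions and blow up for the $L^2$-critical Hartree equation, arXiv:2501.18398.
\bibitem{HJ} A. Haraux, M. A. Jendoubi, Convergence of solutions of second-order gradient-like systems with analytic nonlinearities, J. Differential Equations 144 (1998).
\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966).
\bibitem{KMR} J. Krieger, Y. Martel, P. Rapha\"el, Two-soliton solutions to the three-dimensional gravitational Hartree equation, Comm. Pure Appl. Math. 62 (2009); arXiv:0811.3637.
\bibitem{Le} E. Lenzmann, Uniqueness of ground states for pseudorelativistic Hartree equations, Anal. PDE 2 (2009).
\bibitem{Lieb} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, Stud. Appl. Math. 57 (1977).
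\bibitem{MS} C. Marchal, D. G. Saari, On the final evolution of the $n$-body problem, J. Differential Equations 20 (1976).
\bibitem{Ma} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations, Amer. J. Math. 127 (2005).
\bibitem{MMT} Y. Martel, F. Merle, T.-P. Tsai, Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations, Duke Math. J. 133 (2006).
\bibitem{MW} J. S. M\o ller, M. Westrich, Regularity of eigenstates in regular Mourre theory, J. Funct. Anal. 260 (2011).
\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981).
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, J. P. Solovej, Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations, J. Funct. Anal. 270 (2016).
\bibitem{Ro} D. Robert, Asymptotique de la phase de diffusion \`a haute \'energie pour des perturbations du second ordre du laplacien, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
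\bibitem{SW} T. Schmid, Y. Wu, On soliton clusters and collision blow up for the $L^2$-critical Hartree equation, arXiv:2606.30640.
\bibitem{WY} Z. Wang, G. Yu, No infinite spin in the $n$-body problem in all dimensions, arXiv:2609.33250.
\bibitem{We} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985).
\bibitem{Wu1} Y. Wu, Existence of multisoliton solutions of the gravitational Hartree equation in three dimensions, arXiv:2407.18686.
\bibitem{Wu2} Y. Wu, Expansive solutions with prescribed asymptotics of the classical $N$-body problem, arXiv:2606.11509.
\bibitem{Wu3} Y. Wu, Finite-time stability of two-soliton solutions of the Hartree equation with elliptic trajectories, arXiv:2607.01806.
\end{thebibliography}

\end{document}
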